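# A direct proof of the Hajłasz characterization of matrix-weighted logarithmic Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yang and Yuan proved that matrix-weighted logarithmic Besov spaces on a space of homogeneous type coincide with the corresponding grand Besov and Hajłasz–Besov spaces, provided the measure satisfies a lower bound. We give a short proof for their whole range of parameters, based on step functions and one absorption argument. It uses no wavelets, Calderón reproducing formula, maximal theorem, reverse Hölder inequality or Sobolev–Poincaré inequality. It also shows that the lower bound on the measure is unnecessary.

## 1. Introduction

**Known results.** Koskela, Yang and Zhou [KYZ] characterized Besov spaces by Hajłasz gradient sequences on $\mathbb R^n$ and on reverse doubling metric spaces. Gogatishvili, Koskela and Zhou [GKZ] compared gradient sequences with differences on doubling metric spaces. Alvarado, Wang, Yang and Yuan [AWYY, Theorem 2.16(ii)] treated unweighted spaces of homogeneous type under the lower bound
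$$\mu(B(x_0,r))\gtrsim r^D\qquad(r\ge1),\tag{LB}$$
where $D$ is the doubling exponent. Their proof uses the discrete Calderón reproducing formula of [HLYY] and a Sobolev–Poincaré inequality.

The main theorem of Li, Yang and Yuan [LYY, Theorems 4.18 and 4.20] extends this to matrix $A_p$ weights and logarithmic smoothness, again under (LB). To my knowledge theirs is the only proof in that generality. It uses:

- the wavelets of [AH] and their reproducing formula;
- the wavelet coefficient estimates and the matrix-weighted maximal theorem of [BYY];
- reverse Hölder inequalities, $A_p$ dimensions and a Carleson-type lemma;
- two matrix-weighted Poincaré inequalities, one for $p\le1$ and one for $p>1$.

**What is new.** We prove that theorem without any of these tools and without (LB). This admits spaces such as $\mathbb R\times S^1$, which the theorems of [AWYY] and [LYY] exclude. We also obtain a characterization by means of differences.

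Beyond textbook analysis, we quote only the existence of dyadic cubes and of reducing operators. Both are needed to state the theorem. The cases $p\le1$ and $p>1$ are separated only once, to unpack the definition of $A_p$.

The main point is Proposition 6. At a fixed point and scale, we construct a family of test functions which is bounded in the test space and stable under the Littlewood–Paley operators. The supremum $T$ of a distribution over this family is automatically finite. It satisfies $T\le\frac12T+CS$, where $S$ involves only samples of the Littlewood–Paley pieces. This replaces the reproducing formulae.

The auxiliary Poincaré inequalities of [LYY] are bypassed, not reproved. We compare the Besov and grand Besov spaces only in the range of the main theorem.

**Credit for ideas.** Absorption arguments for maximal functions are classical; see [ST, Ry]. Separating near from distant scales is Coifman's idea. Together with Riemann sums, it underlies the reproducing formulae and Plancherel–Pólya inequalities of [HMY, HLYY, WHHY]. Combining piecewise polynomial approximation with $\ell^p\subset\ell^1$ is standard in approximation theory; see [DP]. The computation in Lemma 2 is standard for matrix weights; see [Ro, FR].

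## 2. Definitions and statement

Let $(X,d,\mu)$ be a space of homogeneous type. Thus $d$ is a quasi-metric with constant $A_0$, balls have finite positive measure, and $\mu(B(x,\lambda r))\lesssim\lambda^D\mu(B(x,r))$ for $\lambda\ge1$. We write $dy$ for $d\mu(y)$ and $\fint$ for a mean value, and we fix $x_0\in X$. Implicit constants depend only on the fixed data: the space, the weight, the kernels and the parameters.

**Cubes.** Fix a system of dyadic cubes [HK]. This is a sequence of nested measurable partitions $\mathcal Q_k$, $k\in\mathbb Z$, such that
$$B(z_Q,c\delta^k)\subset Q\subset B(z_Q,C\delta^k)\qquad(Q\in\mathcal Q_k),$$
where $0<\delta<1$. Let $Q_k(x)$ be the cube of $\mathcal Q_k$ containing $x$.

For $Q\in\mathcal Q_k$, let $Q^*$ be the union of the cubes of $\mathcal Q_k$ at distance less than $\delta^k$ from $Q$. By doubling, there are boundedly many such cubes, $\mu(Q^*)\approx\mu(Q)$, and the sets $Q^*$ of one generation have bounded overlap.

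**Weights.** Let $W$ be a locally integrable $m\times m$ matrix function which is positive definite a.e. After a change on a null set, it is positive definite everywhere. For $v\in\mathbb C^m$ and $u:X\to\mathbb C^m$ put
$$|v|_x=|W^{1/p}(x)v|,\qquad |v|_U=\Big(\fint_U|v|_x^p\,dx\Big)^{1/p},\qquad \|u\|_W=\Big(\int|u(x)|_x^p\,dx\Big)^{1/p}.$$
The condition $W\in A_p$ means that, uniformly over balls $B$,
$$\operatorname*{ess\,sup}_{y\in B}\fint_B\|W^{1/p}(x)W^{-1/p}(y)\|^p\,dx\lesssim1\qquad(p\le1),$$
$$\fint_B\Big(\fint_B\|W^{1/p}(x)W^{-1/p}(y)\|^{p'}dy\Big)^{p/p'}dx\lesssim1\qquad(p>1).$$
By John's ellipsoid theorem there are positive definite matrices $A_U$, called reducing operators, with $|A_Uv|\approx|v|_U$. The constants depend only on $m$ and $p$; see [V, FR].

**Smoothness.** Let $L(t)=t^s(1+|\log_\delta t|)^{-b_\pm}$, with $b_+$ for $t\le1$ and $b_-$ for $t>1$. (The formula in [LYY] omits the absolute value, which is needed for it to make sense when $t\ge1/\delta$.) Put $L_k=L(\delta^k)$. For a nonnegative sequence put
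$$[a_k]=\big\|(a_k/L_k)_{k\in\mathbb Z}\big\|_{\ell^q}.$$

**Distributions.** With $R=r+d(x,y)$, let
$$E_a(x,y;r)=\frac1{\mu(B(x,R))}\Big(\frac rR\Big)^a .$$
By doubling, this is comparable to the function $D_a$ of [LYY]. The norm of $\phi$ in $\mathcal G(x,r,\beta,\gamma)$ is the least $C$ such that
$$|\phi(y)|\le CE_\gamma(x,y;r),\qquad |\phi(y)-\phi(y')|\le C\Big(\frac{d(y,y')}R\Big)^\beta E_\gamma(x,y;r)$$
whenever $d(y,y')\le R/(2A_0)$. For such pairs, $r+d(x,y')\approx R$. Different choices of $(x,r)$ give equivalent norms.

Let $\mathring{\mathcal G}(\beta,\gamma)$ be the Banach space of such functions with integral zero. Given $0<\beta,\gamma<\theta<1$, let $\mathcal G_0$ be the closure of $\mathring{\mathcal G}(\theta,\theta)$ in $\mathring{\mathcal G}(\beta,\gamma)$. A *distribution* is a continuous linear map $f:\mathcal G_0\to\mathbb C^m$.

**Kernels.** For a positive function $w$ and $t>0$, let $\mathcal H(w,t)$ be the set of functions $\psi$ such that, for all $y,y'$,
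$$|\psi(y)|\le w(y),\qquad|\psi(y)-\psi(y')|\le\big(d(y,y')/t\big)^\theta\big(w(y)+w(y')\big).$$
The second condition follows from the first when $d(y,y')\ge t$.

Let $(\Delta_k)$ be an approximation of the identity with exponential decay (exp-ATI) of regularity $\theta$; it is called $(Q_k)$ in [LYY]. By a *$k$-bump at $z$* we mean one of the functions
$$\Delta_k(\cdot,z),\qquad \big(\delta^k/d(z,z')\big)^\theta\big(\Delta_k(\cdot,z)-\Delta_k(\cdot,z')\big)\quad(0<d(z,z')\le\delta^k),$$
or one of the same functions formed with the transposed kernel. We use only two properties.

- **(K1)** $\sum_k\Delta_kg=g$ in $L^2$ for every $g\in L^2$.
- **(K2)** Every $k$-bump at $z$ has integral zero and lies in $C_M\mathcal H(E_M(z,\cdot\,;\delta^k),\delta^k)$ for every $M>0$.

These are the defining conditions of an exp-ATI, with exponential decay weakened to rapid polynomial decay.

**The spaces.** For a distribution $f$, let $\Delta_kf(y)=\langle f,\Delta_k(y,\cdot)\rangle$ and
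$$\mathcal M_kf(x)=\sup\big\{|\langle f,\phi\rangle|_x:\ \phi\in\mathcal G_0,\ \|\phi\|_{\mathcal G(x,\delta^k,\beta,\gamma)}\le1\big\}.$$
The Besov space $\dot B^{s,b}_{p,q}(W)$ and the grand Besov space $\mathcal A\dot B^{s,b}_{p,q}(W)$ are defined by
$$\|f\|_B=\big[\|\Delta_kf\|_W\big],\qquad\|f\|_{AB}=\big[\|\mathcal M_kf\|_{L^p}\big].$$
The $L^p$ norm of $\mathcal M_kf$ may be read as an upper integral.

A *gradient sequence* of a measurable function $f:X\to\mathbb C^m$ is a sequence of measurable functions $g_k:X\to\mathbb C^m$ such that
$$|f(y)-f(z)|_Q\le L(d(y,z))\big(|g_k(y)|_Q+|g_k(z)|_Q\big)\tag{1}$$
for all $y,z$ outside a null set with $y\in Q\in\mathcal Q_k$ and $\delta^{k+1}\le d(y,z)<\delta^k$. The Hajłasz–Besov space $\dot N^{s,b}_{p,q}(W)$ is defined by
$$\|f\|_N=\inf_{(g_k)}\big\|(\|g_k\|_W)_k\big\|_{\ell^q}.$$
Writing $|A_Q\,\cdot|$ for $|\cdot|_Q$ in (1), as [LYY] does, changes this by a bounded factor. Finally, put
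$$\Omega_kf(x)=\fint_{Q_k(x)^*}|f(y)-f(x)|_x\,dy,\qquad\|f\|_\Omega=\big[\|\Omega_kf\|_{L^p}\big].$$

**Theorem.** *Let $\beta,\gamma\in(0,\theta)$, $0<s<\min(\beta,\gamma)$, $b\in\mathbb R^2$, $D/(D+s)<p<\infty$, $0<q\le\infty$ and $W\in A_p$. Then*
$$\dot N^{s,b}_{p,q}(W)=\mathcal A\dot B^{s,b}_{p,q}(W)=\dot B^{s,b}_{p,q}(W).$$
*More precisely, integration against test functions is a bijection from $\dot N^{s,b}_{p,q}(W)$ modulo constants onto each of the other two spaces, and*
$$\|f\|_N\approx\|f\|_\Omega\approx\|f\|_{AB}\approx\|f\|_B.$$

## 3. Elementary inequalities

Put
$$\rho=\min(p,1),\qquad\kappa=D(1/\rho-1).$$
The hypothesis on $p$ says exactly that $\kappa<s$. The $\rho$-th powers of $|\cdot|_Q$, $\|\cdot\|_W$ and $\|\cdot\|_{L^p}$ are subadditive.

Doubling and the quasi-triangle inequality give
$$E_a(x,y;r)\approx E_a(y,x;r),\qquad E_a(x,y;r)\lesssim\big(1+d(y,z)/r\big)^{D+a}E_a(x,z;r).\tag{2}$$
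Considering the largest $l\le k$ with $d(x,y)<\delta^l$ gives
$$E_a(x,y;\delta^k)\lesssim\sum_{l\le k}\delta^{(k-l)a}\,\frac{\mathbf 1_{Q_l(x)^*}(y)}{\mu(Q_l(x)^*)}.\tag{3}$$
In particular, $\int E_a(x,y;\delta^k)\,dy\lesssim1$ for $a>0$.

**Lemma 1.** *If nonnegative sequences satisfy*
$$(a'_k)^\rho\lesssim\sum_{j\le k}\big(\delta^{(k-j)\gamma}a_j\big)^\rho+\sum_{j>k}\big(\delta^{(k-j)\kappa}a_j\big)^\rho,$$
*then $[a'_k]\lesssim[a_k]$.*

*Proof.* For each $\eta>0$ we have $L_j/L_k\le C_\eta\delta^{(j-k)s-\eta|j-k|}$. Since $\kappa<s<\gamma$, there is $c>0$ such that
$$(a'_k/L_k)^\rho\lesssim\sum_j\delta^{c|j-k|}(a_j/L_j)^\rho.$$
Convolution with $(\delta^{c|j|})_j$ is bounded on $\ell^t$ for every $0<t\le\infty$. Take $t=q/\rho$. ∎

The next lemma is our only use of the $A_p$ condition.

**Lemma 2.** *Fix $\Lambda>0$. Let $Q\in\mathcal Q_k$, and let $U\subset B(z_Q,\Lambda\delta^k)$ have positive measure. For measurable $u$ and $v\in\mathbb C^m$,*
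$$\frac1{\mu(Q)}\int_U|u(y)|_Q^\rho\,dy\lesssim\Big(\frac1{\mu(Q)}\int_U|u(y)|_y^p\,dy\Big)^{\rho/p},\tag{4}$$
$$|v|_Q^\rho\lesssim\frac{\mu(Q)}{\mu(U)}\,|v|_U^\rho.\tag{5}$$
*Moreover, $\omega_Q(x)=\|W^{1/p}(x)A_Q^{-1}\|$ satisfies*
$$|v|_x\lesssim\omega_Q(x)|v|_Q,\qquad\fint_Q\omega_Q^p\lesssim1.\tag{6}$$

*Proof.* Let $B$ be a cube or a ball. Applying the definition of $A_B$ to the columns of a matrix $Z$ gives
$$\fint_B\|W^{1/p}Z\|^p\approx\|A_BZ\|^p.\tag{7}$$
Taking $B=Q$ and $Z=A_Q^{-1}$ proves (6).

Now take a ball $B\supset Q\cup U$ with $\mu(B)\approx\mu(Q)$, so that $|v|_Q\lesssim|v|_B$. If $p\le1$, the $A_p$ condition gives $|v|_B\lesssim|v|_y$ for a.e. $y\in B$ and all $v$. This proves (4).

If $p>1$, let $A'$ be a reducing operator for the norm $(\fint_B|W^{-1/p}v|^{p'})^{1/p'}$. Use (7), its analogue for $A'$, and the identity $\|YZ\|=\|ZY\|$ for Hermitian matrices. They give
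$$\Big(\fint_B\|A_BW^{-1/p}\|^{p'}\Big)^{p/p'}\approx\|A_BA'\|^p\approx\fint_B\|W^{1/p}(x)A'\|^p\,dx\approx\fint_B\Big(\fint_B\|W^{1/p}(x)W^{-1/p}(y)\|^{p'}dy\Big)^{p/p'}dx\lesssim1.$$
Hölder's inequality now proves (4).

For (5), take $u\equiv v$ in (4) and use $\mu(U)\lesssim\mu(Q)$. ∎

Write $\mathrm{Av}_lu(x)=\fint_{Q_l(x)^*}|u(y)|_x\,dy$.

**Lemma 3.** *If $j\ge l$ and $u$ is constant on each cube of $\mathcal Q_j$, then*
$$\|\mathrm{Av}_lu\|_{L^p}\lesssim\delta^{(l-j)\kappa}\|u\|_W.$$

*Proof.* Let $Q\in\mathcal Q_l$. The set $Q^*$ is a disjoint union of cubes $P\in\mathcal Q_j$, and $\lambda_P=\mu(P)/\mu(Q^*)\gtrsim\delta^{(j-l)D}$ by doubling. Let $u_P$ be the value of $u$ on $P$. Then, by (4),
$$\Big(\sum_P\lambda_P|u_P|_Q\Big)^\rho\le\sum_P\lambda_P^\rho|u_P|_Q^\rho\lesssim\delta^{(l-j)\kappa\rho}\sum_P\lambda_P|u_P|_Q^\rho\lesssim\delta^{(l-j)\kappa\rho}\Big(\fint_{Q^*}|u(y)|_y^p\,dy\Big)^{\rho/p}.$$
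By (6), $\int_Q(\mathrm{Av}_lu)^p\lesssim\delta^{(l-j)\kappa p}\int_{Q^*}|u(y)|_y^p\,dy$. Sum over $Q$. ∎

## 4. From gradients to the grand norm

**Proposition 4.** *For every measurable $f$ we have $\|f\|_\Omega\lesssim\|f\|_N$. If $\|f\|_\Omega<\infty$, then $f$ defines a distribution and $\|f\|_{AB}\lesssim\|f\|_\Omega$.*

*Proof.* **Step 1: oscillations.** Assume $\|f\|_N<\infty$, and let $(g_j)$ be a gradient sequence. Put
$$O_Q^\rho=\fint_{Q^*}\fint_{Q^*}|f(y)-f(z)|_Q^\rho\,dy\,dz,\qquad e_k^p=\sum_{Q\in\mathcal Q_k}\mu(Q)O_Q^p.$$
Let $Q\in\mathcal Q_k$. Distinct points $y,z\in Q^*$ satisfy $\delta^{j+1}\le d(y,z)<\delta^j$ for some $j\ge k-k_0$, where $k_0$ is a constant. With $P=Q_j(y)$ we have $z\in P^*$. Outside the exceptional null set, (5) and (1) give
$$|f(y)-f(z)|_Q^\rho\lesssim\frac{\mu(Q)}{\mu(P)}L_j^\rho\big(|g_j(y)|_P^\rho+|g_j(z)|_P^\rho\big).$$
Integrate the right side over $P\times P^*$ using (4), sum over $P$ and $j$, and apply Hölder's inequality to the sum over $P$:
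$$\begin{aligned}O_Q^\rho&\lesssim\sum_{j\ge k-k_0}L_j^\rho\sum_{\substack{P\in\mathcal Q_j\\P\cap Q^*\ne\emptyset}}\frac{\mu(P)}{\mu(Q)}\Big(\fint_{P^*}|g_j(y)|_y^p\,dy\Big)^{\rho/p}\\&\lesssim\sum_{j\ge k-k_0}L_j^\rho\Big(\frac1{\mu(Q)}\int_{B(z_Q,C\delta^k)}|g_j(y)|_y^p\,dy\Big)^{\rho/p}.\end{aligned}$$
These balls have bounded overlap. Minkowski's inequality with exponent $p/\rho$ therefore gives $e_k^\rho\lesssim\sum_{j\ge k-k_0}(L_j\|g_j\|_W)^\rho$. By Lemma 1,
$$[e_k]\lesssim\|f\|_N.\tag{8}$$

**Step 2: step functions.** Choose a value $c_Q$ of $f$ with $\fint_{Q^*}|f-c_Q|_Q^\rho\le O_Q^\rho$. Put
$$f_k=\sum_{Q\in\mathcal Q_k}c_Q\mathbf 1_Q,\qquad d_k=f_{k+1}-f_k.$$
Suppose $Q\in\mathcal Q_k$, $P\in\mathcal Q_k\cup\mathcal Q_{k+1}$ and $P\subset Q^*$. Then $|\cdot|_P\approx|\cdot|_Q$ by (5). Averaging $|c_P-c_Q|_Q^\rho\le|f-c_P|_Q^\rho+|f-c_Q|_Q^\rho$ over $P$ gives
$$|c_P-c_Q|_P\approx|c_P-c_Q|_Q\lesssim O_P+O_Q.\tag{9}$$
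In particular, $\|d_k\|_W\lesssim e_k+e_{k+1}$.

We claim that $f_j\to f$ a.e. as $j\to\infty$. By (6) and the Cauchy–Schwarz inequality, $\fint_P|f(x)-c_P|_x^{\rho/2}dx\lesssim O_P^{\rho/2}$ for every cube $P$. For $Q\in\mathcal Q_0$ and $j\ge0$, Jensen's inequality then gives
$$\fint_Q|f(x)-f_j(x)|_x^{\rho/2}\,dx\lesssim\big(e_j^p/\mu(Q)\big)^{\rho/(2p)}.$$
The right side is summable over $j\ge0$ by (8), which proves the claim.

Thus $f=f_k+\sum_{j\ge k}d_j$ a.e. For a.e. $x\in Q\in\mathcal Q_k$ it follows that
$$\Omega_kf(x)\le\sum_{P\in\mathcal Q_k,\ P\subset Q^*}|c_P-c_Q|_x+\sum_{j\ge k}\big(\mathrm{Av}_kd_j(x)+|d_j(x)|_x\big).$$
By (9) and Lemma 3, $\|\Omega_kf\|_{L^p}^\rho\lesssim\sum_{j\ge k}(\delta^{(k-j)\kappa}e_j)^\rho$. Lemma 1 and (8) give $\|f\|_\Omega\lesssim\|f\|_N$.

**Step 3: test functions.** Now assume only $\|f\|_\Omega<\infty$. By (3),
$$\int|f(y)-f(x)|_x\,E_\gamma(x,y;\delta^k)\,dy\lesssim J_k(x):=\sum_{l\le k}\delta^{(k-l)\gamma}\Omega_lf(x).$$
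By Lemma 1, $[\|J_k\|_{L^p}]\lesssim\|f\|_\Omega$. Finiteness of $J_0$ at one point shows that $\phi\mapsto\int f\phi$ is a distribution. Test functions have integral zero, so $\mathcal M_kf\lesssim J_k$. ∎

## 5. A sampling inequality

Let $\mathcal S=\bigcap_M\mathring{\mathcal G}(\theta,M)$, a subspace of $\mathcal G_0$. Directly from the definitions, $\mathcal H(E_{M+1}(z,\cdot\,;r),r)$ is bounded in $\mathcal G(z,r,\theta,M)$, uniformly in $z$ and $r$. Hence bumps belong to $\mathcal S$, and $|\Delta_kf(x)|_x\lesssim\mathcal M_kf(x)$. Therefore
$$\|f\|_B\lesssim\|f\|_{AB}.\tag{10}$$

By (K2) and (2), for fixed $i$ and $M$ the map $y\mapsto\Delta_i(y,\cdot)\in\mathring{\mathcal G}(\theta,M)$ has polynomial growth and is Hölder continuous on bounded sets. So for $\psi\in\mathcal S$ the integral $\Delta_i^t\psi=\int\psi(y)\Delta_i(y,\cdot)\,dy$ converges as a Bochner integral in each of these spaces. Consequently,
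$$\Delta_i^t\psi\in\mathcal S,\qquad\langle f,\Delta_i^t\psi\rangle=\int\psi(y)\,\Delta_if(y)\,dy.\tag{11}$$

A *sampling map for $\mathcal Q_j$* is a map $\tau:X\to X$ which sends each cube of $\mathcal Q_j$ to a single point of that cube. For the same reason, (11) holds with $\Delta_i(\tau y,\cdot)$ and $\Delta_if(\tau y)$ in place of $\Delta_i(y,\cdot)$ and $\Delta_if(y)$.

Fix $x\in X$ and $k\in\mathbb Z$. No constant below depends on them. For $j\in\mathbb Z$ define
$$R_j(y)=\delta^{\min(j,k)}+d(x,y),\qquad w_j(y)=\frac1{\mu(B(x,R_j(y)))}\Big(\frac{\delta^k}{R_j(y)}\Big)^\gamma\Big(\frac{\delta^j}{R_j(y)}\Big)^\beta,$$
$$\mathcal T_j=\mathcal S\cap\mathcal H(w_j,\delta^j).$$
Note that $w_j$ is a constant multiple of $E_{\beta+\gamma}(x,\cdot\,;\delta^{\min(j,k)})$. Put $\varepsilon=\frac12\min(\beta,\theta-\beta,\theta-\gamma)$.

**Lemma 5.** *For all $i,j\in\mathbb Z$ and $\psi\in\mathcal T_j$:*

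*(a) $\|\psi\|_{\mathcal G(x,\delta^k,\beta,\gamma)}\lesssim1$;*

*(b) $\Delta_i^t\psi\in C\delta^{\varepsilon|i-j|}\,\mathcal T_i$;*

*(c) $\psi=\sum_i\Delta_i^t\psi$ in $\mathcal G_0$.*

*Proof.* (a) Since $R_j\ge\max(R_k,\delta^j)$, we have
$$w_j(y)\le\min\big(1,\delta^j/R_k(y)\big)^\beta E_\gamma(x,y;\delta^k).$$
Since $\min(1,t^\theta)\le t^\beta$, we also have
$$|\psi(y)-\psi(y')|\le\big(d(y,y')/\delta^j\big)^\beta\big(w_j(y)+w_j(y')\big).$$
These inequalities give (a), because $R_k(y')\approx R_k(y)$ for the pairs occurring in the test norm.

(b) It suffices to prove, for every $i$-bump $K$ at a point $z$, that
$$\Big|\int K\psi\Big|\lesssim\delta^{\varepsilon|i-j|}w_i(z).$$
Write $E(y)=E_{D+4}(z,y;\delta^i)$, so that $K\in C\mathcal H(E,\delta^i)$. By (2), $w_i(y)\lesssim(1+d(y,z)/\delta^i)^{D+2}w_i(z)$. Hence
$$\int\big(1+d(y,z)/\delta^i\big)E(y)\big(w_i(y)+w_i(z)\big)\,dy\lesssim w_i(z).\tag{12}$$

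*Case $i\ge j$.* Here $w_j\le\delta^{(j-i)\beta}w_i$. Use $\int K=0$, the regularity of $\psi$, and (12):
$$\Big|\int K\psi\Big|=\Big|\int K(y)\big(\psi(y)-\psi(z)\big)dy\Big|\lesssim\delta^{(i-j)(\theta-\beta)}w_i(z).$$

*Case $k\le i<j$.* Here $w_j=\delta^{(j-i)\beta}w_i$, and (12) applies directly.

*Case $i<\min(j,k)$.* Since $\int\psi=0$, we may replace $K(y)$ by $K(y)-K(x)$. We have
$$|K(y)-K(x)|\lesssim\big(d(x,y)/\delta^i\big)^{\gamma+\varepsilon}E(x)+\mathbf 1_{\{d(x,y)>\delta^i\}}E(y).$$
This follows from the regularity of $K$ and (2) when $d(x,y)\le\delta^i$, and from its size otherwise.

Where $d(x,y)>\delta^i$ we have $R_j\approx R_i$, so $w_j\approx\delta^{(j-i)\beta}w_i$. By (12), the second term contributes at most $C\delta^{(j-i)\beta}w_i(z)$.

For the first term, note that $E(x)\lesssim\delta^{(i-k)\gamma}w_i(z)$ by (2), and that
$$\int d(x,y)^{\gamma+\varepsilon}w_j(y)\,dy\le\delta^{k\gamma+j\varepsilon}\int E_{\beta-\varepsilon}\big(x,y;\delta^{\min(j,k)}\big)\,dy\lesssim\delta^{k\gamma+j\varepsilon}.$$
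So this term contributes at most $C\delta^{(j-i)\varepsilon}w_i(z)$.

(c) By (a) and (b), the series converges absolutely in $\mathcal G_0$, and hence in $L^2$. By (K1) it converges weakly in $L^2$ to $\psi$. Its sum and $\psi$ are Hölder continuous and agree a.e., so they are equal. ∎

**Proposition 6.** *There is an integer $n\ge1$, independent of $x$ and $k$, with the following property. For every distribution $f$ and all sampling maps $\tau_i$ for $\mathcal Q_{i+n}$,*
$$T:=\sup_j\sup_{\psi\in\mathcal T_j}|\langle f,\psi\rangle|_x\ \lesssim\ S:=\sum_i\int w_i(y)\,|\Delta_if(\tau_iy)|_x\,dy.$$

*Proof.* By Lemma 5(a) and the continuity of $f$, we have $T<\infty$.

Let $\psi\in\mathcal T_j$ and let $N\ge1$ be an integer. By Lemma 5(c),
$$\langle f,\psi\rangle=\sum_i\langle f,\Delta_i^t\psi\rangle.$$
By Lemma 5(b), the terms with $|i-j|>N$ contribute at most $C\delta^{\varepsilon N}T$.

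For $|i-j|\le N$ we have $w_j\le C_Nw_i$. Write
$$\Delta_i^t\psi=\int\psi(y)\Delta_i(\tau_iy,\cdot)\,dy+r_i.$$
By the sampled form of (11), the first term contributes at most $C_NS$, and $r_i\in\mathcal S$. The value and the normalized differences of $r_i$ at $z$ have the form
$$\int\big(K(y)-K(\tau_iy)\big)\psi(y)\,dy,$$
where $K$ is an $i$-bump at $z$. Since $d(y,\tau_iy)\lesssim\delta^{i+n}$, (K2) and (2) give $|K(y)-K(\tau_iy)|\lesssim\delta^{n\theta}E(y)$, with $E$ as in (12). Thus $r_i\in C_N\delta^{n\theta}\mathcal T_i$ by (12).

Altogether,
$$T\le\big(C\delta^{\varepsilon N}+C_N\delta^{n\theta}\big)T+C_NS,$$
with constants independent of $n$. Choose $N$, and then $n$, so that the coefficient of $T$ is at most $1/2$. ∎

## 6. From the Besov norm to gradients

To identify distributions with functions, we need cutoffs of Hölder order $\theta$. The kernels themselves supply them.

**Lemma 7.** *(a) For each $z\in X$ and $R>0$ there is $\chi:X\to[0,1]$, equal to $1$ on $B(z,cR)$ and to $0$ off $B(z,CR)$, with $|\chi(y)-\chi(y')|\lesssim(d(y,y')/R)^\theta$.*

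*(b) The boundedly supported functions in $\mathcal S$ are dense in $\mathcal G_0$.*

*Proof.* (a) Let $g=\mathbf 1_{B(z,2A_0R)}$ and $h=\sum_{j\le k}\Delta_jg$. By (K2), $|\Delta_jg(y)-\Delta_jg(y')|\lesssim(d(y,y')/\delta^j)^\theta$. So $h$ has a representative with $\theta$-Hölder constant $O(\delta^{-k\theta})$.

If $y\in B(z,R)$ or $y\notin B(z,3A_0^2R)$, then $g$ is constant on $B(y,R)$. The cancellation and decay in (K2) then give $|\Delta_jg(y)|\lesssim\delta^j/R$. Take $\delta^k$ comparable to a sufficiently small fixed multiple of $R$. By (K1), $|g-h|\le1/3$ at almost every such $y$. By continuity, $\chi=\min(1,\max(0,3\operatorname{Re}h-1))$ has the required properties.

(b) Let $\phi\in\mathring{\mathcal G}(\theta,\theta)$, and let $\chi_R$, $R\ge1$, be cutoffs centred at $x_0$. Put $t=1+d(x_0,y)$ and suppose $d(y,y')\le t/(2A_0)$. Then $\chi_R(y)\ne\chi_R(y')$ forces $t\lesssim R$, so $|\chi_R(y)-\chi_R(y')|\lesssim(d(y,y')/t)^\theta$.

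Hence $(1-\chi_R)\phi$ is bounded in $\mathcal G(x_0,1,\theta,\theta)$, uniformly in $R$. It vanishes on $B(x_0,cR)$, so its norm in $\mathcal G(x_0,1,\beta,\gamma)$ is $O(R^{\gamma-\theta})$. The boundedly supported functions
$$\chi_R\phi-\frac{\int\chi_R\phi}{\int\chi_1}\,\chi_1\in\mathcal S$$
therefore converge to $\phi$ in $\mathcal G_0$. Such $\phi$ are dense by definition. ∎

**Proposition 8.** *Every distribution $f$ with $\|f\|_B<\infty$ is represented by a function $F$ with $\|F\|_N\lesssim\|f\|_B$.*

*Proof.* Write $u_i=\Delta_if$. These functions are Hölder continuous on bounded sets.

**Step 1: size and regularity of $u_k$.** In each $P\in\mathcal Q_{i+n}$ choose a point at which $|u_i|_P^\rho$ is at most its mean over $P$. This defines a sampling map $\tau_i$. By (4), the step function $\tilde u_i=u_i\circ\tau_i$ satisfies $\|\tilde u_i\|_W\lesssim\|u_i\|_W$.

By (3), the quantity $S$ of Proposition 6 is at most a constant times
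$$G_k(x):=\sum_i\ \sum_{l\le\min(i,k)}\delta^{(k-l)\gamma+(i-l)\beta}\,\mathrm{Av}_l\tilde u_i(x).$$
Since $\kappa<\beta$, Lemma 3 gives
$$\|G_k\|_{L^p}^\rho\lesssim\sum_i\sum_{l\le\min(i,k)}\big(\delta^{(k-l)\gamma}\|u_i\|_W\big)^\rho\lesssim\sum_{i\le k}\big(\delta^{(k-i)\gamma}\|u_i\|_W\big)^\rho+\sum_{i>k}\|u_i\|_W^\rho.$$
By Lemma 1, $[\|G_k\|_{L^p}]\lesssim\|f\|_B$.

If $y\in Q_k(x)$, every $k$-bump at $y$ belongs to $C\mathcal T_k$, by (K2) and (2). So Proposition 6 gives
$$|u_k(y)|_x\lesssim G_k(x),\qquad|u_k(y)-u_k(z)|_x\lesssim\big(d(y,z)/\delta^k\big)^\theta G_k(x)\tag{13}$$
whenever $y\in Q_k(x)$ and $d(y,z)\le\delta^k$.

**Step 2: the function and its gradients.** Put
$$h_l=\sum_{k\ge l}u_k,\qquad H_l=\sum_{k<l}\delta^{(l-k)\theta}G_k.$$
The first series converges absolutely a.e., since $\sum_{k\ge l}\|u_k\|_W^\rho<\infty$. By Lemma 1,
$$\big[\|h_l\|_W+\|H_l\|_{L^p}\big]\lesssim\|f\|_B.\tag{14}$$
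If $x,y\in Q\in\mathcal Q_l$ and $d(y,z)<\delta^l$, then (13) gives
$$\sum_{k<l}|u_k(y)-u_k(z)|_x\lesssim H_l(x),\tag{15}$$
and the bound holds term by term. Take $y=x_0$, an arbitrary $l$, and $x\in Q_l(x_0)$ with $H_l(x)<\infty$. This shows that the series in
$$F=h_0+\sum_{k<0}\big(u_k-u_k(x_0)\big)$$
converges uniformly on bounded sets.

For $Q\in\mathcal Q_l$ choose a vector $v_Q$ with $|v_Q|_Q^p=\fint_QH_l^p$. Outside a null set,
$$F(y)-F(z)=h_l(y)-h_l(z)+\sum_{k<l}\big(u_k(y)-u_k(z)\big).$$
Taking the $L^p$ mean of (15) over $x\in Q$, we obtain
$$|F(y)-F(z)|_Q\lesssim|h_l(y)|_Q+|h_l(z)|_Q+|v_Q|_Q\qquad(y\in Q,\ d(y,z)<\delta^l).\tag{16}$$

For $y\in Q$, let $\tilde g_l(y)=h_l(y)$ if $|h_l(y)|_Q\ge|v_Q|_Q$, and $\tilde g_l(y)=v_Q$ otherwise. Then
$$\|\tilde g_l\|_W^p\le\|h_l\|_W^p+\|H_l\|_{L^p}^p.$$
In (16) we have $|\cdot|_{Q_l(z)}\approx|\cdot|_Q$ by (5). So the right side of (16) is at most $C(|\tilde g_l(y)|_Q+|\tilde g_l(z)|_Q)$. Hence $(C\tilde g_l/L_l)_l$ is a gradient sequence of $F$, and (14) gives $\|F\|_N\lesssim\|f\|_B$.

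**Step 3: $F$ represents $f$.** We first show that $\sum_{k\ge0}u_k$ converges in $L^1$ on bounded sets. On each $P\in\mathcal Q_k$, let $u_k^\sharp$ be equal to one value of $u_k|_P$ whose Euclidean norm is at least $\frac12\sup_P|u_k|$. By (13), $\|u_k^\sharp\|_W\lesssim\|G_k\|_{L^p}$. So Lemma 3 gives
$$\|\mathrm{Av}_0u_k^\sharp\|_{L^p}\lesssim\delta^{-k\kappa}L_k\|f\|_B\qquad(k\ge0).$$
This decays geometrically, since $\kappa<s$. Hence every $Q\in\mathcal Q_0$ contains a point $x$ with $\sum_{k\ge0}\mathrm{Av}_0u_k^\sharp(x)<\infty$. As $|\cdot|_x$ is a norm, $\sum_{k\ge0}\int_Q|u_k|<\infty$, as required.

A boundedly supported $\psi\in\mathcal S$ is a multiple of an element of $\mathcal T_0$ (formed with $x=x_0$, $k=0$). By Lemma 5(c), (11) and $\int\psi=0$,
$$\langle f,\psi\rangle=\sum_k\int u_k\psi=\int F\psi.$$
By Proposition 4, $F$ defines a distribution. By Lemma 7(b), this distribution is $f$. ∎

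**Proof of the Theorem.** Proposition 4 and (10) give
$$\|f\|_B\lesssim\|f\|_{AB}\lesssim\|f\|_\Omega\lesssim\|f\|_N.$$
Proposition 8 represents every element of $\dot B^{s,b}_{p,q}(W)$ by a function $F$ with $\|F\|_N\lesssim\|f\|_B$. It remains to show that a function $u$ with $\|u\|_\Omega<\infty$ which defines the zero distribution is constant.

The difference of two normalized cutoffs $\chi/\int\chi$ from Lemma 7 is a test function. So $\int u\chi/\int\chi$ has the same value for all cutoffs. Since $\sum_{k\ge0}\|\Omega_ku\|_{L^p}^p<\infty$, we have $\Omega_ku(x)\to0$ as $k\to\infty$ for a.e. $x$. For such $x$, the means $\int u\chi/\int\chi$ tend to $u(x)$ as the cutoffs shrink to $x$. Thus $u$ is constant a.e. ∎

## References

[AH] P. Auscher and T. Hytönen, *Orthonormal bases of regular wavelets in spaces of homogeneous type*, Appl. Comput. Harmon. Anal. 34 (2013), 266–296.

[AWYY] R. Alvarado, F. Wang, D. Yang and W. Yuan, *Pointwise characterization of Besov and Triebel–Lizorkin spaces on spaces of homogeneous type*, Studia Math. 268 (2023), 121–166.

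[BYY] F. Bu, D. Yang and W. Yuan, *Real-variable characterizations and their applications of matrix-weighted Besov spaces on spaces of homogeneous type*, Math. Z. 305 (2023), Paper No. 16.

[DP] R. DeVore and V. Popov, *Interpolation of Besov spaces*, Trans. Amer. Math. Soc. 305 (1988), 397–414.

[FR] M. Frazier and S. Roudenko, *Matrix-weighted Besov spaces and conditions of $A_p$ type for $0<p\le1$*, Indiana Univ. Math. J. 53 (2004), 1225–1254.

[GKZ] A. Gogatishvili, P. Koskela and Y. Zhou, *Characterizations of Besov and Triebel–Lizorkin spaces on metric measure spaces*, Forum Math. 25 (2013), 787–819.

[HK] T. Hytönen and A. Kairema, *Systems of dyadic cubes in a doubling metric space*, Colloq. Math. 126 (2012), 1–33.

[HLYY] Z. He, L. Liu, D. Yang and W. Yuan, *New Calderón reproducing formulae with exponential decay on spaces of homogeneous type*, Sci. China Math. 62 (2019), 283–350.

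[HMY] Y. Han, D. Müller and D. Yang, *A theory of Besov and Triebel–Lizorkin spaces on metric measure spaces modeled on Carnot–Carathéodory spaces*, Abstr. Appl. Anal. 2008, Art. ID 893409.

[KYZ] P. Koskela, D. Yang and Y. Zhou, *Pointwise characterizations of Besov and Triebel–Lizorkin spaces and quasiconformal mappings*, Adv. Math. 226 (2011), 3579–3621.

[LYY] Z. Li, D. Yang and W. Yuan, *Matrix-weighted Poincaré-type inequalities with applications to logarithmic Hajłasz–Besov spaces on spaces of homogeneous type*, arXiv:2602.14361 (2026).

[Ro] S. Roudenko, *Matrix-weighted Besov spaces*, Trans. Amer. Math. Soc. 355 (2003), 273–314.

[Ry] V. S. Rychkov, *On a theorem of Bui, Paluszyński, and Taibleson*, Proc. Steklov Inst. Math. 227 (1999), 280–292.

[ST] J.-O. Strömberg and A. Torchinsky, *Weighted Hardy Spaces*, Lecture Notes in Math. 1381, Springer, 1989.

[V] A. Volberg, *Matrix $A_p$ weights via $S$-functions*, J. Amer. Math. Soc. 10 (1997), 445–466.

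[WHHY] F. Wang, Y. Han, Z. He and D. Yang, *Besov and Triebel–Lizorkin spaces on spaces of homogeneous type with applications to boundedness of Calderón–Zygmund operators*, Dissertationes Math. 565 (2021); arXiv:2012.13035.
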